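\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\rest}{{\restriction}}
\newcommand{\SSy}{{\rm SSy}}
\newcommand{\PA}{{\rm PA}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\gB}{{\mathfrak B}}
\newcommand{\gN}{{\mathfrak N}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\Baire}{{}^\omega\omega}
\newcommand{\Seq}{{}^{\omega>}\omega}
\newcommand{\stage}[1]{\medskip\noindent\underline{Stage #1}:}

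\begin{document}

\title{Models of PA: a Borel standard system without P-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in ZFC that every countable model of PA has an elementary extension whose standard system is an arithmetically closed $F_\sigma$ set carrying no P-point, hence no minimal ultrafilter. Given countably many $\mathbf\Pi^0_4$ ideals, the standard system can also be made to carry no $I$-ultrafilter for any $I$ among them. For example, it can have no nowhere dense ultrafilter and no density zero ultrafilter. The bound is exact: there is a $\mathbf\Sigma^0_4$ ideal $J$ such that every arithmetically closed family carries a $J$-ultrafilter.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Enayat \cite{Ena08} asked whether ZFC provides an arithmetically closed family with no minimal ultrafilter. He also asked how badly a \emph{Borel} family can behave. In \cite{Sh937} Shelah found a Borel family with no $2$-Ramsey ultrafilter; being $2$-Ramsey is a stronger demand than being minimal. (See \cite{EnSh} for another Borel example.) In \cite{Sh944} he answered the first question by a standard system of cardinality $\aleph_1$ with no Q-point. That example comes from an iteration of Laver forcing through an absoluteness argument, which gives no definability. This leaves the following.

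\begin{question}\label{q}
1) Does ZFC prove that some Borel arithmetically closed family carries no minimal ultrafilter? Can it be a standard system?

\noindent
2) Which special ultrafilters exist on \emph{every} arithmetically closed family?
\end{question}

We answer part (1). For part (2) we use Baumgartner's $I$-ultrafilters \cite{Bau95}, which include most of the familiar kinds (see Definition \ref{ult}). We find the exact level of the Borel hierarchy at which their existence can first be guaranteed.

\begin{theorem}[ZFC]\label{main}
1) Let $\bbN_*$ be a countable model of $\PA$, and let countably many $\mathbf\Pi^0_4$ ideals be given. Then $\bbN_*$ has an elementary extension whose standard system is $F_\sigma$, is arithmetically closed, and carries neither a P-point nor an $I$-ultrafilter for any of the given ideals $I$.

\noindent
2) There is a $\mathbf\Sigma^0_4$ ideal $J$ such that every arithmetically closed family carries a $J$-ultrafilter.
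\end{theorem}

Part (1) follows from Theorem \ref{thm} and Fact \ref{DS}, and part (2) is Claim \ref{pos}. Part (1) covers the $F_\sigma$ ideals, the analytic P-ideals (such as the ideal of sets of density zero), and the ideal of nowhere dense sets of rationals.

For $\cP(\omega)$ itself such statements can only be consistency results. There are models with no P-points \cite[Ch.~VI]{Shf}, with no nowhere dense ultrafilters \cite{Sh594}, and with no $I$-ultrafilters for $F_\sigma$ ideals $I$ \cite{Can22}. The density zero case is listed as a problem in \cite{HvM}. Guzm\'an and Hru\v s\'ak \cite{GH19} found a $\mathbf\Sigma^0_4$ ideal for which $I$-ultrafilters exist in ZFC, and Theorem \ref{main}(2) is an adaptation of their argument, which goes back to Posp\'\i\v sil. They also showed that \emph{generic} existence consistently fails for $F_{\sigma\delta}$ ideals. We prove nothing here about $\cP(\omega)$. Our theorem holds outright, so also under CH, when $\cP(\omega)$ has ultrafilters of all these kinds.

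The proof uses no forcing extension. Fix a countable algebra $\cB\subseteq\cP(\omega)$. The ultrafilters $q$ on $\cB$ form a compact metrizable space. For \emph{each} $q$ we build a function which maps members of $q$ into prescribed sets, and so defeats every ultrafilter extending $q$. All these functions are built in one fusion, which keeps whatever is computed from finitely many of them inside very thin trees coded in $\cB$. Thin trees cannot exhaust a $\mathbf\Pi^0_4$ ideal, so the prescribed sets can be chosen to avoid every member of the ideal that we generate. The resulting family has the cardinality of the continuum, so the theorem of Knight and Nadel \cite{KN82} does not make it a standard system. We therefore build the model during the same fusion.

Several ingredients are borrowed. Perfect set constructions of this general type go back to Mycielski \cite{Myc64}, and were used for models of PA in \cite{Sh937} and \cite{Wan20}. Keeping freedom on a member of a given ultrafilter is the idea behind the forcings of \cite{Gri71} and \cite{Sh594}. The Halpern--L\"auchli theorem is used much as in \cite{Lav84}. Claim \ref{thin} is in the spirit of \cite{LR09} and \cite{GH19}.

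\begin{notation}
1) $\pr:\omega\times\omega\to\omega$ is a recursive bijection. Subsets of $\omega$ are identified with their characteristic functions, so $\cP(\omega)$ is a compact subset of $\Baire$.

\noindent
2) $\cA$ denotes a nonempty arithmetically closed subfamily of $\cP(\omega)$. A function $f\in\Baire$ is \emph{from} $\cA$ when $\{\pr(k,f(k)):k<\omega\}\in\cA$.

\noindent
3) An ultrafilter on $\cA$ is a non-principal ultrafilter of the Boolean algebra $\cA$. An ideal is a proper ideal on $\omega$, or on a set recursively identified with $\omega$, containing all finite sets.

\noindent
4) $\PA(\tau)$ is Peano arithmetic with induction for the vocabulary $\tau$. For a model $M$ of it, $\SSy(M)$ is the family of traces on the standard numbers of the subsets of $M$ definable with parameters.

\noindent
5) ``Almost all'' means all but finitely many.
\end{notation}

\begin{definition}\label{ult}
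Let $D$ be an ultrafilter on $\cA$.

\noindent
1) $D$ is \emph{minimal} when every function from $\cA$ is constant or one-to-one on some member of $D$.

\noindent
2) $D$ is a \emph{P-point} when every function from $\cA$ is constant or finite-to-one on some member of $D$. So minimal ultrafilters are P-points.

\noindent
3) $D$ is a \emph{Q-point} when every finite-to-one function from $\cA$ is one-to-one on some member of $D$.

\noindent
4) For an ideal $I$, $D$ is an \emph{$I$-ultrafilter} when for every $f$ from $\cA$ there is $Y\in D$ with $f[Y]\in I$.
\end{definition}

\begin{definition}
An ideal $I$ is \emph{hereditarily separated} when for every $Z\notin I$ there is an $F_\sigma$ set which contains every member of $I\cap\cP(Z)$ and contains no set of the form $Z\setminus S$ with $S\in I$.
\end{definition}

We quote two theorems.

\begin{fact}[Debs and Saint Raymond \cite{DS09}]\label{DS}
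Every free $\mathbf\Pi^0_4$ filter on a countable set has rank $1$, that is, some $F_\sigma$ set contains it and is disjoint from the dual ideal. Hence every $\mathbf\Pi^0_4$ ideal is hereditarily separated.
\end{fact}

For the second sentence, apply the first to the filter $\{Z\setminus S:S\in I\}$ on $Z$ and pass to complements. For $F_{\sigma\delta}$ ideals see also \cite{LR09}.

By a \emph{tree} we mean a nonempty finitely branching subtree of $\Seq$ with no maximal nodes. We write $T(n)$ for the set of nodes of length $n$, $T^\sigma$ for the tree of nodes comparable with $\sigma$, and $\lim(T)$ for the set of branches.

\begin{fact}[Halpern and L\"auchli \cite{HL66}]\label{HL}
Let $T_1,\dots,T_r$ be trees, and colour $\prod_tT_t$ by two colours. Then there are nodes $\sigma_t\in T_t$ and a colour with the following property. For every $n$ there are finite sets $D_t\subseteq T_t^{\sigma_t}$ such that every node in $T_t^{\sigma_t}(n)$ has an extension in $D_t$, and all of $\prod_tD_t$ has that colour.
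\end{fact}

\section{Free trees, nets and frames}

A free tree holds the possibilities for one of our functions. A net holds the possibilities for the nonstandard number which will code it.

\begin{definition}\label{free}
Let $T$ be a tree, let $Y\subseteq\omega$, and let $L,Z,E\subseteq\omega$ be infinite.

\noindent
1) A number $v$ is \emph{available from $m_*$ on} (for $T,L,Y$) when the following holds. If $m<n$ are in $L$, $m\ge m_*$ and $\sigma\in T(m)$, then some $\tau\in T(n)$ extends $\sigma$ and satisfies $\tau(k)=v$ for all $k\in Y\cap[m,n)$.

\noindent
2) $T$ is \emph{$(L,Y,Z)$-free} when every $v\in Z$ is available from some point on.

\noindent
3) A \emph{net} for $T$ over $E$ is a sequence $\langle X_e:e\in E\rangle$ of finite subsets of $\Seq$ such that every $\sigma\in T$ has an extension in $X_e$ for almost all $e\in E$. We do not require $X_e\subseteq T$.
\end{definition}

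Freeness survives shrinking $L,Y,Z$ and passing to $T^\sigma$. A net remains a net when we shrink $E$ or $T$. Deleting the sequences which do not extend $\sigma$ turns a net for $T$ into a net for $T^\sigma$.

\begin{definition}
1) A \emph{frame} $\bp$ consists of:
\begin{enumerate}
\item[(a)] infinite sets $L,E\subseteq\omega$;
\item[(b)] a finite initial segment of $\omega$, whose members are the \emph{labels}, and an infinite set $Z_i\subseteq\omega$ for each label $i$;
\item[(c)] a finite set $C$ of \emph{cells}, each cell $c$ having a label $i(c)$;
\item[(d)] sets $Y_c$, possibly empty, such that $\langle Y_c:i(c)=i\rangle$ is a partition of $\omega$ for each label $i$;
\item[(e)] for each cell $c$, an $(L,Y_c,Z_{i(c)})$-free tree $T_c$ and a net $\langle X^c_e:e\in E\rangle$ for it.
\end{enumerate}

\noindent
2) A \emph{refinement} $\bp'$ of $\bp$ is a frame, whose components we mark by primes, with the following properties. We have $L'\subseteq L$ and $E'\subseteq E$. Each label $i$ of $\bp$ is a label of $\bp'$, with $Z'_i\subseteq Z_i$. Each cell $c'$ with such a label has a designated \emph{parent} $c\in C$ with the same label, and
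\[
Y'_{c'}\subseteq Y_c,\qquad T'_{c'}\subseteq T_c,\qquad X'^{\,c'}_e\subseteq X^c_e\quad(e\in E').
\]
Refinements compose in the obvious way.

\noindent
3) A tuple $\bar c=(c_1,\dots,c_r)$ of cells of $\bp'$ is \emph{spread over} $\bp$ when its members have pairwise distinct parents in $\bp$. We write $P_{\bar c}=\prod_t\lim(T'_{c_t})$.
\end{definition}

\begin{claim}\label{easy}
Each of the following can be achieved by refining a frame.

\noindent
1) There is a new label $i$, with $Z_i=\omega$.

\noindent
2) For a given $Y\subseteq\omega$, each $Y_c$ is included in $Y$ or disjoint from $Y$.

\noindent
3) For a given $\ell$, each $T_c$ has a single node of length $\ell$, and every member of every $X^c_e$ extends that node.

\noindent
4) For a given label $i$ and infinite $Z'\subseteq Z_i$, the set $Z_i$ is replaced by $Z'$, and
\[
i(c)=i,\ f\in\lim(T_c)\quad\Rightarrow\quad f(k)\in Z'\text{ for almost all }k\in Y_c.
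\]
Apart from the change in {\rm(4)}, the old sets $Z_i$ are kept.
\end{claim}

\begin{proof}
For (1), add one cell with $Y_c=\omega$, $T_c=\{\sigma:\forall k\ \sigma(k)\le k\}$ and $X^c_e=T_c(e)$. For (2), replace each cell by two cells with the same tree and net. For (3), pass to trees of the form $T_c^\sigma$.

For (4), let $i(c)=i$. Choose $m_*\in L$ such that $v_*=\min Z'$ is available from $m_*$ on. Let $T'_c$ consist of the initial segments of those $f\in\lim(T_c)$ which satisfy $f(k)\in Z'$ for all $k\in Y_c\setminus m_*$. Suppose that a node of $T_c$ has length in $L\setminus m_*$ and obeys this rule so far. Then it extends to such an $f$, by using $v_*$ between consecutive members of $L$. Hence $T'_c$ is nonempty, and it is $(L,Y_c,Z')$-free. Keep the nets.
\end{proof}

\begin{claim}\label{nets}
For $t=1,\dots,r$ let $\langle X^t_e:e\in E\rangle$ be a net for the tree $T_t$, and let $Q\subseteq(\Seq)^r$. Then there are $\sigma_t\in T_t$, an infinite $E'\subseteq E$, and sets $X'^{\,t}_e\subseteq X^t_e$ forming nets for $T_t^{\sigma_t}$ over $E'$, such that $\bigcup_{e\in E'}\prod_tX'^{\,t}_e$ is included in $Q$ or disjoint from $Q$.
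\end{claim}

\begin{proof}
For $\rho\in T_t$ and almost all $e\in E$ choose an extension $x^t_e(\rho)\in X^t_e$ of $\rho$. Shrink $E$ by diagonalization so that, for each $\bar\rho\in\prod_tT_t$, the truth value of ``$\langle x^t_e(\rho_t)\rangle_t\in Q$'' is the same for almost all $e$. Colour $\bar\rho$ by this value. Fact \ref{HL} gives nodes $\sigma_t$, a colour, and sets $D^n_t$ for each $n$.

Choose $e_0<e_1<\cdots$ in $E$ such that, for all $\bar\rho\in\prod_tD^n_t$, the limiting truth value is attained at $e_n$. Put $E'=\{e_n:n<\omega\}$ and $X'^{\,t}_{e_n}=\{x^t_{e_n}(\rho):\rho\in D^n_t\}$. Every node of $T^{\sigma_t}_t$ of length at most $n$ has an extension in this set, so these are nets.
\end{proof}

The next claim is the heart of the construction. Note that $w$ is fixed before $\langle n_j:j<\omega\rangle$.

\begin{claim}\label{fusion}
For every frame $\bp$ and $r\ge1$ there is $w\in\Baire$ such that $\boxtimes$ implies $\boxplus$, where:
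\begin{enumerate}
\item[$\boxtimes$] $\Phi:(\Baire)^r\to\Baire$ is Borel, $R\subseteq(\Seq)^r\times\omega$, and $n_0<n_1<\cdots$;
\item[$\boxplus$] there is a refinement $\bp'$ of $\bp$, with the same labels and sets $Z_i$, such that the following hold, where $\bar c$ ranges over the $r$-tuples spread over $\bp$:
\begin{enumerate}
\item[(a)] $\Phi$ is continuous on each $P_{\bar c}$;
\item[(b)] for each $j$, the set $\{\Phi(\bar f)\rest n_j:\bar f\in\bigcup_{\bar c}P_{\bar c}\}$ has at most $w(j)$ members;
\item[(c)] for each $\bar c$ and $d<\omega$ there are $\ell<\omega$ and $Q\subseteq({}^\ell\omega)^r$ such that, for almost all $e\in E'$ and all $\bar\tau\in\prod_tX'^{\,c_t}_e$,
\[
R(\bar\tau,d)\iff\langle\tau_t\rest\ell\rangle_t\in Q.
\]
\end{enumerate}
\end{enumerate}
\end{claim}

\begin{proof}
Let $w(j)=\big((r+1)\,|C|\,(j+r)!\big)^r$. The cells of $\bp'$ will be the pairs $(c,a)$ with $c\in C$ and $a\le r$, and the parent of $(c,a)$ is $c$.

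For each $r$-tuple $\bar c$ of distinct cells of $\bp$, the function $\Phi$ is continuous on a dense $G_\delta$ subset $G^{\bar c}$ of $\prod_t\lim(T_{c_t})$; see \cite[8.38]{Kec95}. Write $G^{\bar c}=\bigcap_jO^{\bar c}_j$, where the sets $O^{\bar c}_j$ are open, dense and decreasing.

By induction on $j$ we choose:
\begin{enumerate}
\item[$\bullet$] increasing numbers $m_j\in L$ such that, for each $c\in C$, the first $j+1$ members of $Z_{i(c)}$ are available for $T_c,L,Y_c$ from $m_j$ on;
\item[$\bullet$] decreasing infinite sets $E_j\subseteq E$;
\item[$\bullet$] nonempty sets $U^{c,a}_j\subseteq T_c(m_j)$, such that $U^{c,a}_j=\{\sigma\rest m_j:\sigma\in U^{c,a}_{j+1}\}$;
\item[$\bullet$] for each $\sigma\in U^{c,a}_j$, a net $\langle X^{c,a,\sigma}_e:e\in E_j\rangle$ for $T_c^\sigma$, consisting of extensions of $\sigma$.
\end{enumerate}
Each of these nets is termwise included in the net of $c$, and in the nets attached to the predecessors of $\sigma$. To start, let each $U^{c,a}_0$ be a singleton.

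At step $j$ let $b\le r$ be the residue of $j$ modulo $r+1$. To every triple $(c,a,\sigma)$ with $a\ne b$ and $\sigma\in U^{c,a}_j$ attach a provisional node $\sigma^+\in T_c$ and a provisional net, initially $\sigma$ and its net. Go through the finitely many tuples $\langle(c_t,a_t,\sigma_t)\rangle_{t=1}^r$ of such triples in which the $c_t$ are distinct. For each of them, extend the nodes $\sigma^+_t$, and shrink their nets and the common index set, so that:
\begin{enumerate}
\item[$(\alpha)$] the box $\prod_t\lim(T_{c_t}^{\sigma^+_t})$ is included in $O^{\bar c}_j$, and $\Phi(\bar f)\rest n_j$ is constant on the intersection of this box with $G^{\bar c}$;
\item[$(\beta)$] for each $d\le j$, the truth value of $R(\bar\tau,d)$ is the same for all remaining indices $e$ and all $\bar\tau$ in the product of the $e$-th terms of the $r$ nets.
\end{enumerate}
[Why is this possible? For $(\alpha)$, take a small box around a point of $G^{\bar c}$ in the current box. For $(\beta)$, apply Claim \ref{nets} $j+1$ times. Both properties survive later extending and shrinking.]

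Let $E_{j+1}$ be the final index set. Choose $m_{j+1}$ as required and above the lengths of all the nodes $\sigma^+$. Then define $U^{c,a}_{j+1}$ as follows.
\begin{enumerate}
\item[$(\gamma)$] If $a\ne b$, each $\sigma\in U^{c,a}_j$ gets exactly one extension in $U^{c,a}_{j+1}$. It extends $\sigma^+$.
\item[$(\delta)$] If $a=b$, each $\sigma\in U^{c,a}_j$ gets one extension for each of the first $j+1$ members $v$ of $Z_{i(c)}$. It is constantly $v$ on $Y_c\cap[m_j,m_{j+1})$.
\end{enumerate}
The net of a new node is obtained from the current net of its predecessor by deleting the sequences which do not extend the new node. This completes the induction. Clearly $|U^{c,a}_j|\le j!$.

Let $L'=\{m_j:j<\omega\}$, and let $T'_{(c,a)}$ be the downward closure of $\bigcup_jU^{c,a}_j$. Put
\[
Y'_{(c,a)}=Y_c\cap\bigcup\{[m_j,m_{j+1}):j\equiv a\bmod(r+1)\},
\]
adding $Y_c\cap m_0$ when $a=0$. The tree $T'_{(c,a)}$ is $(L',Y'_{(c,a)},Z_{i(c)})$-free. Indeed, on the intervals with $j\equiv a$ we use $(\delta)$, and the other intervals do not meet $Y'_{(c,a)}$.

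Choose increasing $e_j\in E_j$ such that $X^{c,a,\sigma}_{e_j}\neq\emptyset$ for all $c,a$ and $\sigma\in U^{c,a}_j$. Put $E'=\{e_j:j<\omega\}$ and
\[
X'^{\,(c,a)}_{e_j}=\bigcup\{X^{c,a,\sigma}_{e_j}:\sigma\in U^{c,a}_j\}.
\]
This is a net for $T'_{(c,a)}$. So we have defined a refinement $\bp'$.

Let $\langle(c_t,a_t)\rangle_{t=1}^r$ be spread over $\bp$. There are $r+1$ residues, so some $b\le r$ differs from all the $a_t$. Let $\bar f$ be a tuple of branches of the trees $T'_{(c_t,a_t)}$. By $(\alpha)$ and $(\gamma)$, $\bar f\in O^{\bar c}_j$ for every $j\equiv b$. Hence $\bar f\in G^{\bar c}$. So for $j\equiv b$, the sequence $\Phi(\bar f)\rest n_j$ is determined by $\langle f_t\rest m_j\rangle_t$. This proves (a).

Every interval $[j,j+r]$ contains a number congruent to $b$. So our tuple contributes at most $((j+r)!)^r$ values of $\Phi(\bar f)\rest n_j$. There are at most $((r+1)|C|)^r$ tuples, and (b) follows.

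For (c), take $j\ge d$ with $j\equiv b$, and let $\ell=m_{j+1}$. Suppose $j'>j$ and $\tau_t\in X'^{\,(c_t,a_t)}_{e_{j'}}$. Then $\tau_t\rest\ell\in U^{c_t,a_t}_{j+1}$, and $\tau_t$ lies in the $e_{j'}$-th term of the net of that node. By $(\beta)$, the truth value of $R(\bar\tau,d)$ depends only on $\langle\tau_t\rest\ell\rangle_t$.
\end{proof}

The following is the only place where separation is used.

\begin{claim}\label{thin}
Assume that $I$ is a hereditarily separated ideal, $Z\notin I$, $K\subseteq I$ is compact and $w\in\Baire$. Then there are $n_0<n_1<\cdots$ such that $Z\setminus\bigcup K'\notin I$ for every $K'\subseteq K$ satisfying
\[
|\{S\cap n_j:S\in K'\}|\le w(j)\quad\text{for all }j.
\]
\end{claim}

\begin{proof}
We may assume that $\emptyset\in K$. Let $\bigcup_mC_m$ be a separating set for $Z$, with each $C_m$ closed. For $m,\ell<\omega$ and $u\subseteq Z\cap\ell$ let
\[
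H(m,\ell,u)=\{X\subseteq Z:u\cup X'\in C_m\text{ for every }X'\subseteq X\setminus\ell\}.
\]
List these families as $\langle H_j:j<\omega\rangle$. They have the following properties.
\begin{enumerate}
\item[$(*)_1$] $H_j$ is closed under subsets, and $X\in H_j$ iff $X\cap n\in H_j$ for all $n$.
\item[$(*)_2$] Every $X\in I\cap\cP(Z)$ belongs to some $H_j$.
\item[$(*)_3$] If $S\in I$ then $Z\setminus S$ belongs to no $H_j$.
\end{enumerate}
[Why? $(*)_1$ holds as $C_m$ is closed. For $(*)_2$, the compact space $\cP(X)$ is covered by the $C_m$, so by Baire's theorem some $C_m$ includes a nonempty basic open subset of it. For $(*)_3$, a finite modification of $Z\setminus S$ inside $Z$ has the form $Z\setminus S'$ with $S'\in I$.]

Let $K_j$ be the set of unions of $w(j)$ members of $K$. It is a compact subset of $I$. The open sets $\{S:(Z\setminus S)\cap n\notin H_j\}$ increase with $n$, and they cover $K_j$ by $(*)_1$ and $(*)_3$. Choose increasing $n_j$ such that $(Z\setminus S)\cap n_j\notin H_j$ for all $S\in K_j$.

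Let $K'$ be as in the statement. For each $j$, the set $\bigcup K'$ agrees below $n_j$ with a member of $K_j$. Hence $Z\setminus\bigcup K'\notin H_j$ for each $j$, and we conclude by $(*)_2$.
\end{proof}

\section{No special ultrafilter on a Borel standard system}

\begin{theorem}\label{thm}
Let $\tau$ be a countable vocabulary, let $\bbN_*$ be a countable model of $\PA(\tau)$, standard or not, and let $I_1,I_2,\dots$ be hereditarily separated Borel ideals. Then there is $M$ such that, letting $\cA=\SSy(M)$:
\begin{enumerate}
\item[(a)] $\bbN_*\prec M$;
\item[(b)] $\cA$ is arithmetically closed and is an $F_\sigma$ subset of $\cP(\omega)$;
\item[(c)] there is no P-point on $\cA$, hence no minimal ultrafilter;
\item[(d)] for every $i\ge1$, there is no $I_i$-ultrafilter on $\cA$;
\item[(e)] countably many functions from $\cA$ dominate all the functions from $\cA$.
\end{enumerate}
\end{theorem}

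\begin{proof}
We construct the family first and the model last.

\stage{A} The frames.

We may assume that the universe of $\bbN_*$ is $\omega$. Let $\chi$ be large, and let $\gB\prec(\cH(\chi),\in)$ be countable, containing $\bbN_*$ and $\langle I_i:i\ge1\rangle$. Let $\cB=\cP(\omega)\cap\gB$. For $m<\omega$ and $g\in\Baire$ put
\[
Z(m,g)=\{\pr(k,\ell):k\ge m,\ \ell\ge g(k)\}.
\]

We choose frames $\bp_s\in\gB$ for $s<\omega$, each refining the previous one, starting from a frame with no labels. We maintain that $Z_0$ includes a set of the form $Z(m,g)$, and that $Z_i\notin I_i$ for $i\ge1$. At each step we perform one of the following countably many tasks, and each task is performed infinitely often. A task mentioning a label which is not yet present is skipped.
\begin{enumerate}
\item[(T1)] Add a label by \ref{easy}(1), then apply \ref{easy}(3) with $\ell=s$.
\item[(T2)] For $Y\in\cB$: apply \ref{easy}(2).
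\item[(T3)] For $r\geq 1$ and $\Phi,R\in\gB$ as in \ref{fusion}: apply that claim with $n_j=j$.
\item[(T4)] For $m<\omega$ and $g\in\Baire\cap\gB$: apply \ref{easy}(4) to the label $0$ and the set $Z_0\cap Z(m,g)$.
\item[(T5)] For $i,r\ge1$ and a Borel function $\Phi:(\Baire)^r\to I_i$ in $\gB$: proceed as follows.
\end{enumerate}
In (T5) we apply Claim \ref{fusion} to $\Phi$ twice, with $R=\emptyset$. The first application refines $\bp_s$ to $\bp'$. Let $K$ be the union of the sets $\Phi[P_{\bar c}]$ over the tuples of cells of $\bp'$ spread over $\bp_s$. By \ref{fusion}(a), $K$ is a compact subset of $I_i$.

Let $w$ be the function which Claim \ref{fusion} assigns to $\bp'$ and $r$. Let $\langle n_j:j<\omega\rangle$ be given by Claim \ref{thin} for $I_i,Z_i,K,w$. The second application uses this sequence and refines $\bp'$ to $\bp''$.

Let $K'$ be the union of the sets $\Phi[P_{\bar c}]$ over the tuples of cells of $\bp''$ spread over $\bp_s$. Then $K'\subseteq K$, and these tuples are also spread over $\bp'$. So by \ref{fusion}(b) and Claim \ref{thin},
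\[
Z'=Z_i\setminus\bigcup K'\notin I_i.
\]
Obtain $\bp_{s+1}$ from $\bp''$ by applying \ref{easy}(4) to $i$ and $Z'$.

By elementarity, each single step can be carried out in $\gB$.

\stage{B} The family.

Let $\mathbf S$ be the set of ultrafilters on $\cB$. As a closed subset of ${}^{\cB}2$, it is compact and metrizable. Let $\Omega=\omega\times\mathbf S$. Suppose $x=(i,q)\in\Omega$ and $i$ is a label of $\bp_s$. Then there is a unique cell $c_s(x)$ of $\bp_s$ with label $i$ whose set $Y_c$ belongs to $q$. The parent of $c_{s+1}(x)$ is $c_s(x)$.

By (T1) and compactness, the trees of the cells $c_s(x)$ have exactly one common branch. Call it $f_x$. Each initial segment of $f_x$ is determined by some $c_s(x)$, so $x\mapsto f_x$ is continuous.

Below, $\bar x=(x_1,\dots,x_r)$ is a nonempty tuple of distinct members of $\Omega$, and $f_{\bar x}=(f_{x_1},\dots,f_{x_r})$. By (T2), the cells $c_s(x_t)$ are distinct for all large $s$. So (T3) gives:
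\begin{enumerate}
\item[$\boxplus_1$] if $\Phi\in\gB$ is a Borel function of $r$ variables, then for all large $s$ it is continuous on the compact set $\prod_t\lim(T_{c_s(x_t)})$. This set belongs to $\gB$ and contains $f_{\bar x}$.
\end{enumerate}
Define
\[
\cA=\{\Phi(f_{\bar x}):\bar x\text{ is as above and }\Phi\in\gB\text{ is a Borel function into }\cP(\omega)\}.
\]
Clearly $\cB\subseteq\cA$, and each $f_x$ is from $\cA$. By composing functions and merging tuples, we see that $\cA$ is closed under every Borel operation belonging to $\gB$. In particular $\cA$ is arithmetically closed.
\begin{enumerate}
\item[$\boxplus_2$] $\cA$ is $F_\sigma$.
\end{enumerate}
[Why? Consider $\Phi\in\gB$ with values in $\cP(\omega)$, and distinct cells $c_1,\dots,c_r$ of some $\bp_s$ such that $\Phi$ is continuous on $\prod_t\lim(T_{c_t})$. The tuples $\bar x$ with $c_s(x_t)=c_t$ for all $t$ form a compact set. So the corresponding values $\Phi(f_{\bar x})$ form a compact subset of $\cA$. By $\boxplus_1$, these countably many sets cover $\cA$.]
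\begin{enumerate}
\item[$\boxplus_3$] Every function from $\cA$ is bounded everywhere by a function in $\gB$.
\end{enumerate}
[Why? It has the form $\Phi(f_{\bar x})$ for a Borel $\Phi\in\gB$. By $\boxplus_1$ it lies in a compact subset of $\Baire$ which belongs to $\gB$.]

So $\cA$ satisfies clauses (b) and (e).

\stage{C} The ultrafilters.

Let $D$ be an ultrafilter on $\cA$, and let $q=D\cap\cB\in\mathbf S$.
\begin{enumerate}
\item[$\boxplus_4$] If at some step \ref{easy}(4) was applied to the label $i$ and the set $Z'$, then $f_{(i,q)}^{-1}[Z']\in D$.
\end{enumerate}
[Why? Let $c$ be the cell of $(i,q)$ after that step. Then $Y_c\in q\subseteq D$, and almost all members of $Y_c$ belong to $f_{(i,q)}^{-1}[Z']$, which is in $\cA$.]

For clause (c), let $f=f_{(0,q)}$ and write $f(k)=\pr(f'(k),f''(k))$. By (T4) and $\boxplus_4$, we have $f^{-1}[Z(m,g)]\in D$ for all $m$ and all $g\in\Baire\cap\gB$. Hence $f'$ is not constant on any member of $D$. Suppose that $f'$ is finite-to-one on $Y\in D$. The function
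\[
m\mapsto\sup\{f''(k)+1:k\in Y,\ f'(k)=m\}
\]
is from $\cA$, so by $\boxplus_3$ it is bounded by some $g\in\gB$. Then $Y$ is disjoint from $f^{-1}[Z(0,g)]$, a contradiction. So $D$ is not a P-point.

For clause (d), let $i\geq 1$ and $f=f_{(i,q)}$. Suppose that $Y\in D$ and $S=f[Y]\in I_i$. As $S\in\cA$, we can write $S=\Phi(f_{\bar x})$. As $I_i$ is Borel and belongs to $\gB$, we may replace the values of $\Phi$ lying outside $I_i$ by $\emptyset$. So we may assume that $\Phi$ maps into $I_i$.

Take a step $s$ at which (T5) is performed for $i$ and $\Phi$, so late that the label $i$ is present and the cells $c_s(x_t)$ are defined and distinct. In the notation of that step, $S\in K'$, so $S\cap Z'=\emptyset$. Thus $Y$ is disjoint from $f^{-1}[Z']$, contradicting $\boxplus_4$. So $D$ is not an $I_i$-ultrafilter.

\stage{D} A model with standard system $\cA$.

Let $\gN$ be the structure with universe $\omega$ having all the relations and functions on $\omega$ which belong to $\gB$. We identify finite sequences with their codes. Every relation definable in $\gN$ belongs to $\gB$, and $\gN$ has Skolem functions.

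Let $\Lambda$ be the set of all families $\langle\tau_x:x\in\Omega\rangle$ of members of $\Seq$. Let $s,e_*<\omega$, and let $u\subseteq\Omega$ be finite with $c_s(x)$ defined for all $x\in u$. Using the nets of $\bp_s$, put
\[
W(s,u,e_*)=\{\langle\tau_x\rangle_x\in\Lambda:\text{for some }e\in E\setminus e_*,\ \tau_x\in X^{c_s(x)}_e\text{ for all }x\in u\}.
\]
These sets are nonempty, and they decrease when $s,u,e_*$ increase. So some ultrafilter $\cU$ on $\Lambda$ contains them all. Let $a_x\in\gN^\Lambda/\cU$ be the class of the $x$-th coordinate function. Let $M_0$ be the substructure generated by the elements $a_x$. Then $\gN\prec M_0\prec\gN^\Lambda/\cU$. By (T1):
\begin{enumerate}
\item[$\boxplus_5$] in $M_0$, the sequence $a_x$ extends $f_x\rest\ell$ for every standard $\ell$.
\end{enumerate}
In particular $M_0$ is nonstandard. The members of $\SSy(M_0)$ are exactly the sets $\{d<\omega:M_0\models R(a_{\bar x},d)\}$ with $R\in\gB$.
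\begin{enumerate}
\item[$\boxplus_6$] $\SSy(M_0)\subseteq\cA$.
\end{enumerate}
[Why? Given $R$ and $\bar x$, take a step $s$ at which (T3) is performed for $R$ and the cells $c_s(x_t)$ are distinct. For the tuple $\langle c_{s+1}(x_t)\rangle_t$, clause \ref{fusion}(c) gives pairs $(\ell_d,Q_d)$. By elementarity we may take the sequence of these pairs in $\gB$. By the choice of $\cU$, $\boxplus_5$ and \L o\'s's theorem,
\[
M_0\models R(a_{\bar x},d)\iff\langle f_{x_t}\rest\ell_d\rangle_t\in Q_d.
\]
So our set is the value at $f_{\bar x}$ of a continuous function in $\gB$.]
\begin{enumerate}
\item[$\boxplus_7$] $\cA\subseteq\SSy(M_0)$.
\end{enumerate}
[Why? Given $\Phi(f_{\bar x})\in\cA$, let $P\in\gB$ be a compact set as in $\boxplus_1$. Let $R(\bar\tau,d)$ say the following: for some $\ell$ not exceeding the length of any $\tau_t$, the set of $\bar f\in P$ with $f_t\rest\ell=\tau_t\rest\ell$ for all $t$ is nonempty, and each of its members satisfies $d\in\Phi(\bar f)$. Then $R\in\gB$.

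Fix $d$. By continuity there is $\ell$ such that the truth value of $d\in\Phi(\bar f)$ is constant on the members of $P$ agreeing with $f_{\bar x}$ below $\ell$. For every $\bar\tau$ extending $\langle f_{x_t}\rest\ell\rangle_t$, we then have $R(\bar\tau,d)$ iff $d\in\Phi(f_{\bar x})$. Now use $\boxplus_5$.]

\stage{E} Extending $\bbN_*$.

The relations and functions of $\bbN_*$ are among those of $\gN$. Let $M$ be the $\tau$-structure which the same symbols give on the universe of $M_0$. Then $\bbN_*\prec M$.

Let $\nu(n)$ be the $n$-th element of $\bbN_*$. Then $\nu\in\gB$, and the standard numbers of $M$ are the elements $\nu(n)$ for $n<\omega$. Since $M$ and $\nu$ are definable in $M_0$, we have $\SSy(M)\subseteq\SSy(M_0)$.

Conversely, each $X\in\SSy(M_0)$ is coded by the binary digits of some $b\in M_0$. The structure $\gN$ satisfies: for all $n$ and $y$, the $n$-th digit of $y$ is $1$ iff, in $\bbN_*$, the $\nu(n)$-th digit of $\nu(y)$ is $1$. The same holds in $M_0$, so $\nu(b)$ codes $X$ in $M$.

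Hence $\SSy(M)=\SSy(M_0)=\cA$, and all the clauses hold.
\end{proof}

\begin{remark}
1) By putting them into $\gB$, we can make $\cA$ contain any countably many given sets and be closed under any countably many given Borel operations.

\noindent
2) Let $\bbN_\cA$ be the expansion of $\bbN$ by all the members of $\cA$, and let $a$ be a nonstandard element of an elementary extension of it. By clause (c), applied to the type of $a$, some nonstandard $b$ definable from $a$ generates a submodel lying entirely below $a$. So $\bbN_\cA$ has no minimal elementary extension.
\end{remark}

\section{Ultrafilters which must exist}

We show that Theorem \ref{thm} fails for $\mathbf\Sigma^0_4$ ideals, and that Q-points cannot be excluded at the same time.

\begin{claim}\label{pos}
There is a $\mathbf\Sigma^0_4$ ideal $J$ such that every arithmetically closed $\cA$ carries a $J$-ultrafilter.
\end{claim}

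\begin{proof}
We follow the idea of \cite{GH19}. Let $\Delta_n=\{n\}\times\cP({}^n2)$ and $\Delta=\bigcup_n\Delta_n$. For $S\subseteq\Delta$ let $\mu_n(S)=|S\cap\Delta_n|/|\Delta_n|$. For $z\in{}^\omega2$ let $X_z=\{(n,a):z\rest n\in a\}$. Then
\[
\mu_n(X_{z_1}\cap\dots\cap X_{z_r})\ge2^{-r},
\]
with equality for large $n$ when the $z_t$ are distinct. Put $S\in J$ iff
\[
\exists r\ge1\ \forall m\ge1\ \exists n\ \exists z_1,\dots,z_r\ \forall n'\ge n\quad\mu_{n'}(S\cap X_{z_1}\cap\dots\cap X_{z_r})\le1/m.
\]
For fixed $r,m,n$, the rest of the condition is closed, by compactness of $({}^\omega2)^r$. So $J$ is $\mathbf\Sigma^0_4$. It is closed under subsets and finite unions, and $\Delta\notin J$. It contains each $\Delta\setminus X_z$ and each $S$ with $\mu_n(S)\to0$.

Let $\lambda=|\cA|$, and list the functions $\omega\to\Delta$ from $\cA$ as $\langle f_\alpha:\alpha<\lambda\rangle$. We build an increasing continuous chain of families $\cF_\alpha\subseteq\cA$, starting with $\{\omega\}$. Each consists of infinite sets and is closed under finite intersections. At each step we add at most one generator, arranging that $f_\alpha[Y]\in J$ for some $Y\in\cF_{\alpha+1}$. Any ultrafilter on $\cA$ including all the $\cF_\alpha$ is then as required.

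Let $f=f_\alpha$. If $\lambda=\aleph_0$, then $\cF_\alpha$ is finite. Its least member has an infinite subset in $\cA$ on which $f$ takes at most one value in each $\Delta_n$. Add this subset.

Suppose $\lambda>\aleph_0$. If for some $z\in\cA$ the set $f^{-1}[\Delta\setminus X_z]$ has infinite intersection with each member of $\cF_\alpha$, add it. Otherwise, for each $z\in\cA$ there is $Y\in\cF_\alpha$ with $f[Y]\setminus X_z$ finite. As $|\cF_\alpha|<\lambda$, one $Y$ serves for infinitely many $z$. Then $\mu_n(f[Y])\to0$, so already $f[Y]\in J$.
\end{proof}

The next claim transfers the classical arguments of Mathias \cite{Mat78} and Ketonen \cite{Ket76}.

\begin{claim}\label{PQ}
1) If countably many functions from $\cA$ eventually dominate all the functions from $\cA$, then $\cA$ carries a Q-point.

\noindent
2) If this fails and $|\cA|=\aleph_1$, then $\cA$ carries a P-point.
\end{claim}

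\begin{proof}
1) Let $\langle g_n:n<\omega\rangle$ be the dominating functions. Choose decreasing infinite sets $Y_n\in\cA$ such that $g_n(k)<k'$ whenever $k<k'$ are in $Y_n$. If $f$ is finite-to-one and from $\cA$, then $k\mapsto\max\{k':f(k')=f(k)\}$ is eventually dominated by some $g_n$. So $f$ is one-to-one on a cofinite subset of $Y_n$. Hence any ultrafilter containing all the $Y_n$ is a Q-point.

2) Proceed as in Claim \ref{pos}, in $\omega_1$ steps. Suppose we are given a countable $\cF$ and a function $f$ from $\cA$. If some fibre of $f$ has infinite intersection with each member of $\cF$, add it.

Otherwise $f[Y]$ is infinite for every $Y\in\cF$. Let $g_Y(n)$ be the least $k\in Y$ with $f(k)\ge n$. Choose an increasing $g$ from $\cA$ which is not eventually dominated by any $g_Y$, and let $X=\{k:k\le g(f(k))\}$. Then $f$ is finite-to-one on $X$. Also $g_Y(n)\in X\cap Y$ whenever $g(n)\ge g_Y(n)$, so $X\cap Y$ is infinite for every $Y\in\cF$. Add $X$.
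\end{proof}

\begin{remark}
1) By Claim \ref{PQ}, the family of Theorem \ref{thm} carries a Q-point. Moreover, under CH every arithmetically closed family carries a P-point or a Q-point. So ZFC cannot prove that one family has both our property (c) and the property obtained in \cite{Sh944}.

\noindent
2) Our family is an uncountable Borel set, so it has the cardinality of the continuum, whereas the family of \cite{Sh944} has cardinality $\aleph_1$. We have not decided whether ZFC provides a Borel arithmetically closed family with no Q-point.
\end{remark}

\end{document}
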